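\documentclass{amsart}
\title{The meta-Lindel\"of property of $\ell_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts,amssymb}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{{\bf Theorem}}
\newtheorem{lemma}[theorem]{{\bf Lemma}}
\newtheorem{corollary}[theorem]{{\bf Corollary}}
\newtheorem{problem}{{\bf Problem}}

\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\kur}{\mathcal{K}}
\newcommand{\MLw}{{\sf ML}_w}
\newcommand{\MLp}{{\sf ML}_p}

\begin{document}
\maketitle
\begin{abstract}
By theorems of Dow, Junnila and Pelant, the Continuum Hypothesis implies that $\ell_\infty$ with its weak topology and the function space $C_p(\beta\omega)$ are meta-Lindel\"of. We show that neither conclusion is provable in {\sf ZFC}, and that neither is decided by the size of the continuum once that exceeds $\aleph_1$:
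\begin{enumerate}
  \item{The Open Coloring Axiom and ${\sf MA}(\aleph_2)$ each imply that neither space is meta-Lindel\"of.}
  \item{If {\sf CH} holds and $\kappa$ carries a cofinal Kurepa family, then after adding $\kappa$ Cohen reals both spaces have the Collins-Roscoe property, and so are hereditarily meta-Lindel\"of.}
  \item{If ${\mathbf V}={\mathbf L}$ and $\kappa\ge\aleph_2$ is a cardinal of uncountable cofinality, then each of the two outcomes holds in a ccc extension in which $2^{\aleph_0}=\kappa$.}
\end{enumerate}
\end{abstract}

A topological space is \emph{meta-Lindel\"of} if each of its open covers has a point-countable open refinement. Corson \cite{Corson} showed that the weak topology of a Banach space is paracompact only when it is Lindel\"of, and many classical spaces, $\ell_\infty$ among them, are not weakly Lindel\"of. The meta-Lindel\"of property is much more widespread. The basic results about it are in \cite{DJP}. Here $C_p(K)$ is the space of continuous real functions on $K$ with the topology of pointwise convergence.

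\begin{theorem}[Dow, Junnila, Pelant]\label{djp}\
\begin{enumerate}
  \item{A Banach space of density at most $\aleph_1$ is hereditarily meta-Lindel\"of in its weak topology.}
  \item{If $K$ is compact and has weight at most $\aleph_1$, then $C_p(K)$ is hereditarily meta-Lindel\"of.}
  \item{$C_p(\beta\omega_1)$ is not meta-Lindel\"of, where $\omega_1$ has the discrete topology.}
\end{enumerate}
\end{theorem}

Tkachuk \cite{Tkachuk} later obtained the stronger Collins-Roscoe property in (2). The space $\ell_\infty=C(\beta\omega)$ falls between the positive and the negative parts of Theorem \ref{djp}. Parts (1) and (2) apply to it only under the Continuum Hypothesis. The example in (3) cannot be moved into it, since countably many functionals separate the points of $\ell_\infty$ but not those of $\ell_\infty(\omega_1)$. As far as we know, it has remained open whether either of the following statements is a theorem of {\sf ZFC}, and whether either is consistent with the failure of {\sf CH}.
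\vspace{0.1in}

\begin{tabular}{lcl}
$\MLw$: & & {\tt $\ell_\infty$ is meta-Lindel\"of in its weak topology.}\\
$\MLp$: & & {\tt $C_p(\beta\omega)$ is meta-Lindel\"of.}
\end{tabular}
\vspace{0.1in}

We answer both questions for both statements. Section 1 gives a sufficient condition for the meta-Lindel\"of property, and Section 2 a combinatorial obstruction to it. In Section 3 we use Kurepa families to analyze the subsets of $\omega$ in a Cohen extension. The consistency results are in Section 4, and Section 5 lists what we could not decide.

Points of $\beta\omega$ are ultrafilters on $\omega$. For $x\in\ell_\infty$ and $u\in\beta\omega$, $x(u)$ denotes the limit of $x$ along $u$. The \emph{pointwise topology} of $\ell_\infty$ always means that of $C_p(\beta\omega)$. It is coarser than the weak topology, which in turn is coarser than the norm topology. A \emph{measure} on a set is a finite, nonnegative, finitely additive function defined on all of its subsets. Our forcing notation is that of \cite{Kunen}.

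\section{The Collins-Roscoe property, oscillation in $\ell_\infty$}

A space $X$ has the \emph{Collins-Roscoe property} if one can assign to each $x\in X$ a countable family $\mathcal{N}(x)$ of subsets of $X$ so that the following holds: whenever $U$ is open and $y\in U$, there is a neighborhood $V$ of $y$ such that for each $x\in V$ some $N\in\mathcal{N}(x)$ satisfies $y\in N\subseteq U$. This is condition (G) of \cite{CR}. The next lemma is known (see \cite{MRRC}), and we recall its short proof.

\begin{lemma}\label{crml} A space with the Collins-Roscoe property is hereditarily meta-Lindel\"of.
\end{lemma}
{\flushleft{\bf Proof:}} It suffices to find, for any family $(U_\alpha:\alpha<\lambda)$ of open sets, a point-countable open refinement with the same union. For $y$ in the union let $\alpha(y)$ be the least $\alpha$ with $y\in U_\alpha$. Let $V_y\subseteq U_{\alpha(y)}$ be an open neighborhood of $y$ as in the definition, applied to $U_{\alpha(y)}$. Put $O_\alpha=\bigcup\{V_y:\alpha(y)=\alpha\}$.

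Fix $x$. For each $\alpha$ with $x\in O_\alpha$ there are $y_\alpha$ and $N_\alpha\in\mathcal{N}(x)$ such that $\alpha(y_\alpha)=\alpha$ and $y_\alpha\in N_\alpha\subseteq U_\alpha$. If $\alpha<\beta$ are two such indices, then $y_\beta\in N_\beta\setminus N_\alpha$. Thus $x$ is in only countably many of the $O_\alpha$. $\Box$

Say that $\ell_\infty$ is \emph{locally approximable} if one can assign to each $x\in\ell_\infty$ a countable set $H(x)\subseteq\ell_\infty$ such that:
\begin{quote}
For each $y\in\ell_\infty$ and each $\epsilon>0$ there are an $h$ with $\Vert y-h\Vert<\epsilon$ and a pointwise neighborhood $V$ of $y$ such that $h\in H(x)$ for all $x\in V$.
\end{quote}
This is a metric version of the point-countably expandable networks of \cite{DJP2}.

\begin{lemma}\label{approx} If $\ell_\infty$ is locally approximable, then it has the Collins-Roscoe property in both the pointwise and the weak topology.
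\end{lemma}
{\flushleft{\bf Proof:}} Let $\mathcal{N}(x)$ consist of the open norm balls with center in $H(x)$ and rational radius. Let $U$ be open in either topology and let $y\in U$. Choose a rational $\epsilon>0$ such that the ball of radius $2\epsilon$ about $y$ lies in $U$, and then choose $h$ and $V$ as above. The ball of radius $\epsilon$ about $h$ contains $y$, lies in $U$, and belongs to $\mathcal{N}(x)$ for all $x\in V$. The set $V$ is a neighborhood of $y$ in both topologies. $\Box$

For $A\subseteq\mathcal{P}(\omega)$ and $y\in\ell_\infty$ define
\[
  \osc_A(y)=\max\{\vert y(u)-y(v)\vert : u,v\in\beta\omega \mbox{ and } u\cap A=v\cap A\}.
\]
The maximum exists by compactness, and it does not increase when $A$ is enlarged. A \emph{step function over} a subalgebra $C$ of $\mathcal{P}(\omega)$ is a rational linear combination of characteristic functions of members of $C$. For subalgebras $A$, $B$ and $C$ of $\mathcal{P}(\omega)$, say that $C$ \emph{interpolates} between $A$ and $B$ if for all $a\in A$ and $b\in B$ with $a\subseteq b$ there is a $c\in C$ with $a\subseteq c\subseteq b$.

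\begin{lemma}\label{osc} Let $y\in\ell_\infty$, let $\epsilon>0$, and let $A$, $B$, $C$ be subalgebras of $\mathcal{P}(\omega)$.
\begin{enumerate}
  \item{If $\osc_A(y)<\epsilon$, then $\osc_{A'}(y)<\epsilon$ for some finite subalgebra $A'$ of $A$.}
  \item{If $\osc_A(y)<\epsilon$, then $\Vert y-h\Vert<\epsilon$ for some step function $h$ over $A$.}
  \item{If $C$ interpolates between $A$ and $B$, then $\osc_C(y)\le\osc_A(y)+\osc_B(y)$.}
\end{enumerate}
\end{lemma}
{\flushleft{\bf Proof:}} (1) As $A'$ ranges over the finite subalgebras of $A$, the compact sets
\[
  \{(u,v): u\cap A'=v\cap A' \mbox{ and }\vert y(u)-y(v)\vert\ge\epsilon\}
\]
form a downward directed family with empty intersection. So one of them is empty.

(2) Take $A'$ as in (1). On each atom of $A'$ let $h$ be a rational constant sufficiently close to one of the values of $y$ on that atom.

(3) Suppose that $u\cap C=v\cap C$. If $a\in u\cap A$ and $b\in v\cap B$ were disjoint, there would be a $c\in C$ with $a\subseteq c\subseteq\omega\setminus b$, and this $c$ would be in $u$ but not in $v$. Hence some ultrafilter $w$ includes $(u\cap A)\cup(v\cap B)$. Then $w\cap A=u\cap A$ and $w\cap B=v\cap B$, so that
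\[
  \vert y(u)-y(v)\vert\le\vert y(u)-y(w)\vert+\vert y(w)-y(v)\vert\le\osc_A(y)+\osc_B(y).\quad\Box
\]

\section{Branches of the binary tree}

For binary sequences $p$ and $q$, finite or infinite, neither of which is an initial segment of the other, $\Delta(p,q)$ is the least $n$ with $p(n)\neq q(n)$. For $A\subseteq 2^\omega$ put
\[
  \Delta(A)=\{\Delta(p,q):p,q\in A\mbox{ and }p\ne q\}.
\]
Let {\sf SB}, for ``sparse branching'', denote the following statement:
\begin{quote}
For each family $(\nu_p:p\in 2^\omega)$ of measures on $\omega$ there is an uncountable set $A\subseteq 2^\omega$ such that $\nu_p(\Delta(A))<1$ for all $p\in A$.
\end{quote}

\begin{theorem}\label{sb} {\sf SB} implies that both $\MLw$ and $\MLp$ fail.
\end{theorem}
{\flushleft{\bf Proof:}} We work with $\ell_\infty(T)$, where $T=2^{<\omega}$. For $p\in 2^\omega$ let $a_p=\{p\rest n:n<\omega\}$, and let $x_p$ be the characteristic function of $a_p$.

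The set $D=\{x_p:p\in 2^\omega\}$ is compact in the topology of convergence at the points of $T$, and so it is closed in the pointwise and in the weak topology. If $u$ is a free ultrafilter on $T$ containing $a_p$, then the pointwise open set $G_p=\{x:x(u)>\frac{1}{2}\}$ meets $D$ only in $x_p$, because distinct branches have finite intersection.

Suppose that one of the two topologies is meta-Lindel\"of. Take a point-countable open refinement of the cover consisting of the $G_p$ and the complement of $D$. For each $p$ choose a member $O_p$ of the refinement containing $x_p$. Then $O_p\cap D=\{x_p\}$, so the sets $O_p$ are distinct. In either case they are weakly open.

For each $p$ there are $\eta>0$ and functionals $\phi_1,\dots,\phi_k$ such that $x\in O_p$ whenever $\vert\phi_i(x-x_p)\vert<\eta$ for all $i$. Each $\phi_i$ is given by a bounded finitely additive set function on $T$. Let $m_p$ be the sum of the total variations of these set functions, divided by $\eta$. Then $m_p$ is a measure on $T$, and for all $b\subseteq T$
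\begin{equation}\label{near}
  m_p(b\bigtriangleup a_p)<1\quad\mbox{implies}\quad\chi_b\in O_p.
\end{equation}
Define a measure $\nu_p$ on $\omega$ by
\[
  \nu_p(L)=m_p(\{t\in T\setminus a_p:\Delta(t,p)\in L\}).
\]
Apply {\sf SB} to obtain $A$, and put $b=\bigcup_{q\in A}a_q$. Let $p\in A$. Then $a_p\subseteq b$. Each $t\in b\setminus a_p$ is an initial segment of some $q\in A\setminus\{p\}$, and so $\Delta(t,p)=\Delta(q,p)\in\Delta(A)$. Therefore $m_p(b\bigtriangleup a_p)\le\nu_p(\Delta(A))<1$. By (\ref{near}) the point $\chi_b$ belongs to $O_p$ for all of the uncountably many $p\in A$, a contradiction. $\Box$

One way to obtain {\sf SB} is by counting. An argument of this kind, with $\aleph_2$ almost disjoint sets played against $\aleph_1$ points, underlies the example of Davis, Reed and Wage \cite{DRW} of a space with a weakly uniform base but no point-countable base.

\begin{lemma}\label{counting} Suppose that there are a set $P\subseteq 2^\omega$ of cardinality $\aleph_1$, an almost disjoint family $(L_\delta:\delta<\omega_2)$ of subsets of $\omega$, and uncountable sets $A_\delta\subseteq P$ such that $\Delta(A_\delta)\subseteq L_\delta$ for all $\delta<\omega_2$. Then {\sf SB} holds.
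\end{lemma}
{\flushleft{\bf Proof:}} Given the measures $\nu_p$, put $\nu^*_p(L)=\lim_n\nu_p(L\setminus n)$. This is a measure vanishing on finite sets. So for each $p$ there are only finitely many $\delta$ with $\nu^*_p(L_\delta)\ge 1$. Since $\vert P\vert=\aleph_1$, there is a $\delta$ such that $\nu^*_p(L_\delta)<1$ for all $p\in P$. Choose $n<\omega$, $t\in 2^n$ and an uncountable $A\subseteq A_\delta$ such that $p\rest n=t$ and $\nu_p(L_\delta\setminus n)<1$ for all $p\in A$. Then $\Delta(A)\subseteq L_\delta\setminus n$, and $A$ is as required. $\Box$

\section{Kurepa families and Cohen reals}

A \emph{cofinal Kurepa family} on an uncountable cardinal $\kappa$ is a family $\kur$ of countable subsets of $\kappa$ such that, for each countable $S\subseteq\kappa$, some member of $\kur$ includes $S$ and the set of traces $\{S\cap J:J\in\kur\}$ is countable. For the following theorem see Section 7.6 of \cite{Walks}.

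\begin{theorem}[Todorcevic]\label{kurepa} For $0<n<\omega$ there is a cofinal Kurepa family on $\aleph_n$. If ${\mathbf V}={\mathbf L}$, then there is one on every uncountable cardinal.
\end{theorem}

For the rest of this section the ground model ${\mathbf V}$ satisfies {\sf CH}, and $\kur=\{S_\alpha:\alpha<\theta\}$ is a cofinal Kurepa family on $\kappa$, enumerated in ${\mathbf V}$. Let $r\in 2^\kappa$ be generic over ${\mathbf V}$ for $\Fn(\kappa,2)$. We work in ${\mathbf V}[r]$, but the letters $S$ and $J$ always denote countable subsets of $\kappa$ belonging to ${\mathbf V}$. Put
\[
  B_S=\mathcal{P}(\omega)\cap{\mathbf V}[r\rest S].
\]
By the countable chain condition each subset of $\omega$ is in $B_S$ for some $S\in\kur$.

For an $\Fn(S,2)$-name $\dot a$ of a subset of $\omega$, a set $J$, and a condition $t\in\Fn(S\setminus J,2)$, define
\[
  \pi(\dot a,J,t)=\{k<\omega:(\exists s\in\Fn(S,2))(t\subseteq s,\ s\rest J\subseteq r\mbox{ and }s\Vdash k\in\dot a)\}.
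\]
This set is in $B_{S\cap J}$. The next lemma is the familiar fact behind the weak Freese-Nation property of $\mathcal{P}(\omega)$ in Cohen models \cite{FKS}.

\begin{lemma}\label{project} Let $a$ be the value of the $\Fn(S,2)$-name $\dot a$, and let $a\subseteq b\in B_J$. Then $a\subseteq\pi(\dot a,J,t)\subseteq b$ for some $t\in\Fn(S\setminus J,2)$. In particular, $B_{S\cap J}$ interpolates between $B_S$ and $B_J$.
\end{lemma}
{\flushleft{\bf Proof:}} Let $\dot b$ be an $\Fn(J,2)$-name for $b$. Choose $t_0\in\Fn(S\cup J,2)$ such that $t_0\subseteq r$ and $t_0\Vdash\dot a\subseteq\dot b$, and put $t=t_0\rest(S\setminus J)$.

If $k\in a$, then some $s\in\Fn(S,2)$ with $t\subseteq s\subseteq r$ forces $k\in\dot a$. Thus $k\in\pi(\dot a,J,t)$.

Conversely, let $s$ witness that $k\in\pi(\dot a,J,t)$. Then $s\cup t_0$ is a condition, and it forces $k\in\dot b$. As $\dot b$ is an $\Fn(J,2)$-name, $(s\cup t_0)\rest J$ forces the same. This restriction is contained in $r$, so $k\in b$. $\Box$

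\begin{lemma}\label{chain} There is an increasing sequence $(A_\xi:\xi<\omega_1)$ of subalgebras of $\mathcal{P}(\omega)$, with union $\mathcal{P}(\omega)$, such that for all $J\in\kur$ and $\xi<\omega_1$ some countable subalgebra $C(J,\xi)$ of $\mathcal{P}(\omega)$ interpolates between $A_\xi$ and $B_J$.
\end{lemma}
{\flushleft{\bf Proof:}} A \emph{code} is a pair $(S,W)\in{\mathbf V}$ where $S\in\kur$ and $W=(W_k:k<\omega)$ is a sequence of subsets of $\Fn(S,2)$. We regard it as a name for the set $\{k:(\exists s\in W_k)(s\subseteq r)\}$. Every subset of $\omega$ is the value of a code.

Let $e_S$ be the increasing bijection from $S$ onto $\otp(S)$. The \emph{shape} of the code $(S,W)$ is the triple consisting of $\otp(S)$, the image of $W$ under $e_S$, and the family
\[
  \{e_S[S\cap J]:J\in\kur\}.
\]
This family is countable because $\kur$ is a Kurepa family. Thus shapes are hereditarily countable in ${\mathbf V}$, and by {\sf CH} we can list them in ${\mathbf V}$ in a sequence of length $\omega_1$. Let $A_\xi$ be the algebra generated by the values of those codes whose shapes occur before place $\xi$ in the list. These algebras increase, and their union is $\mathcal{P}(\omega)$.

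Fix $J\in\kur$ and $\xi<\omega_1$. A \emph{configuration} consists of a Boolean term $\tau$ in $m$ variables, codes $(S^1,W^1),\dots,(S^m,W^m)$ whose shapes occur before place $\xi$, and a condition $t\in\Fn(S\setminus J,2)$, where $S=S^1\cup\dots\cup S^m$. Applying $\tau$ to the codes gives an $\Fn(S,2)$-name $\dot a$, and so the configuration determines a set $\pi(\dot a,J,t)$. Let $C(J,\xi)$ be the algebra generated by all sets obtained in this way. Each member of $A_\xi$ is the value of such a name $\dot a$. By Lemma \ref{project}, then, $C(J,\xi)$ interpolates between $A_\xi$ and $B_J$.

It remains to see that only countably many sets $\pi(\dot a,J,t)$ arise. Write $e_i$ for $e_{S^i}$, and record the following data about a configuration:
\begin{enumerate}
  \item{the term $\tau$ and the shapes of the $m$ codes;}
  \item{the sets $e_i[S^i\cap S^j]$ and $e_i[S^i\cap J]$, for $1\le i,j\le m$;}
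  \item{the sets $S^i\cap J$, for $1\le i\le m$;}
  \item{the finite functions $t\circ e_i^{-1}$, for $1\le i\le m$.}
\end{enumerate}
There are countably many possibilities for (1). Given (1), the sets in (2) come from the countable families that are part of the shapes, and there are countably many possibilities for (4). The sets in (3) are traces of members of $\kur$ on $J$. So altogether there are only countably many possible records.

Consider two configurations with the same record, and mark the second one with bars. Let $g_i:S^i\rightarrow\bar S^i$ be the increasing bijection. By (2), both $g_i$ and $g_j$ map $S^i\cap S^j$ onto $\bar S^i\cap\bar S^j$. An increasing bijection between two sets of ordinals is unique, so $g_i$ and $g_j$ agree on their common domain, and so do their inverses. Hence $g=g_1\cup\dots\cup g_m$ is a bijection from $S$ onto $\bar S$, and it belongs to ${\mathbf V}$. By (2) and (3), $g_i$ maps $S^i\cap J$ onto $\bar S^i\cap J=S^i\cap J$, and therefore fixes this set pointwise. Thus $g$ is the identity on $S\cap J$ and maps $S\setminus J$ onto $\bar S\setminus J$. By (1) and (4), $g$ carries the name of the first configuration to that of the second, and carries $t$ to $\bar t$. The definition of $\pi$ refers to $r$ only through $r\rest J$. It follows that the two configurations determine the same set. $\Box$

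For finite $F\subseteq\theta$ put $S_F=\bigcup_{\beta\in F}S_\beta$. Say that $\alpha<\theta$ is \emph{critical} for $S$ if there is no finite $F\subseteq\alpha$ with $S\cap S_\alpha\subseteq S_F$. Let $\crit(S)$ be the set of all $\alpha$ which are critical for $S$. If $\alpha$ is critical for $S$, then $S\cap S_\alpha\neq S\cap S_\beta$ for all $\beta<\alpha$. Since $\kur$ is a Kurepa family,
\begin{equation}\label{critcountable}
  \crit(S)\mbox{ is countable for every }S.
\end{equation}
For $\alpha<\theta$ define
\[
  N_\alpha=\bigcup\{B_S:\alpha\notin\crit(S)\}.
\]
If $\alpha$ is critical for neither of two sets, then it is not critical for their union. So $N_\alpha$ is a subalgebra of $\mathcal{P}(\omega)$. For $y\in\ell_\infty$ put
\[
  I(y)=\{\alpha<\theta:\osc_{N_\alpha}(y)>0\}.
\]
The next lemma says that the indices in $I(y)$ suffice to approximate $y$. The descent in its proof resembles the treatment of supports in tightly $\sigma$-filtered Boolean algebras \cite{Geschke}.

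\begin{lemma}\label{support} For each $y\in\ell_\infty$ and each $\epsilon>0$ there is a finite set $F\subseteq I(y)$ such that $\osc_{B_{S_F}}(y)<\epsilon$.
\end{lemma}
{\flushleft{\bf Proof:}} For $\gamma\le\theta$ let
\[
  M_\gamma=\bigcup\{B_{S_F}:F\mbox{ is a finite subset of }I(y)\cup\gamma\}.
\]
These algebras form an increasing chain which is continuous at limit ordinals, and $M_\theta=\mathcal{P}(\omega)$. Let $\gamma$ be least such that $\osc_{M_\gamma}(y)<\epsilon$. By Lemma \ref{osc}(1), $\gamma$ is not a nonzero limit ordinal.

Suppose that $\gamma=\alpha+1$. Then $M_{\alpha+1}\ne M_\alpha$, so $\alpha\notin I(y)$. That is, $\osc_{N_\alpha}(y)=0$. We claim that $M_\alpha$ interpolates between $N_\alpha$ and $M_{\alpha+1}$. Let $a\subseteq b$, where $a\in B_S$ with $\alpha\notin\crit(S)$, and $b\in B_{S_F}$ with $F$ a finite subset of $I(y)\cup(\alpha+1)$. By Lemma \ref{project} there is a $c\in B_{S\cap S_F}$ with $a\subseteq c\subseteq b$. Choose a finite $F'\subseteq\alpha$ with $S\cap S_\alpha\subseteq S_{F'}$. Then
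\[
  S\cap S_F\subseteq S_{(F\setminus\{\alpha\})\cup F'},
\]
and so $c\in M_\alpha$. This proves the claim. Now Lemma \ref{osc}(3) gives
\[
  \osc_{M_\alpha}(y)\le\osc_{N_\alpha}(y)+\osc_{M_{\alpha+1}}(y)<\epsilon,
\]
contrary to the choice of $\gamma$.

Thus $\gamma=0$. By Lemma \ref{osc}(1) some finite subalgebra of $M_0$ already gives $y$ oscillation less than $\epsilon$, and this subalgebra is contained in $B_{S_F}$ for a finite $F\subseteq I(y)$. $\Box$

\section{Consistency results}

We begin with two models in which $\MLw$ and $\MLp$ fail, and then turn to models of $\neg{\sf CH}$ in which they hold.

\subsection{Failure under the Open Coloring Axiom.}

We use {\sf OCA} in Todorcevic's form \cite{Partition}: if $X$ is a separable metric space and $[X]^2=K_0\cup K_1$ is a partition with $K_0$ open, then either $X$ has an uncountable subset all of whose pairs are in $K_0$, or $X$ is a union of countably many sets all of whose pairs are in $K_1$.

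\begin{theorem}\label{oca} {\sf OCA} implies {\sf SB}, and hence the failure of $\MLw$ and of $\MLp$.
\end{theorem}
{\flushleft{\bf Proof:}} Let the measures $\nu_p$ be given. Partition $\omega$ into infinite sets $L_k$, $k<\omega$, and put $X_k=\{p\in 2^\omega:\nu_p(L_k)<1\}$. Since each $\nu_p$ is finite, the sets $X_k$ cover $2^\omega$. By Baire's theorem some $X_k$ is not meager. Let $K_0$ be the open set of all pairs $\{p,q\}\subseteq X_k$ with $\Delta(p,q)\in L_k$, and let $K_1$ be its complement in $[X_k]^2$.

A set $Y\subseteq X_k$ all of whose pairs are in $K_1$ is nowhere dense in $2^\omega$. For suppose that $Y$ is dense among the extensions of $t\in 2^{<\omega}$. Extend $t$ to a sequence $t'$ whose length is in $L_k$. Then $Y$ contains an extension of $t'^\frown 0$ and an extension of $t'^\frown 1$, and this pair is in $K_0$.

So the second alternative of {\sf OCA} fails, and there is an uncountable $A\subseteq X_k$ with $\Delta(A)\subseteq L_k$. For $p\in A$ we have $\nu_p(\Delta(A))\le\nu_p(L_k)<1$. Thus {\sf SB} holds, and Theorem \ref{sb} applies. $\Box$

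\subsection{Failure under Martin's Axiom.}

The chain condition argument below is modeled on Baumgartner's method of thinning out an almost disjoint family \cite{Baumgartner}.

\begin{theorem}\label{ma} If $2^{\aleph_0}\ge\aleph_2$, then there is a ccc partially ordered set ${\mathbb Q}$ of cardinality $\aleph_2$ which forces {\sf SB}. Moreover, ${\sf MA}(\aleph_2)$ implies {\sf SB}, and hence the failure of $\MLw$ and of $\MLp$.
\end{theorem}
{\flushleft{\bf Proof:}} Fix an almost disjoint family $(L_\delta:\delta<\omega_2)$ of infinite subsets of $\omega$. Also fix uncountable sets $E_\delta\subseteq\omega_1$, $\delta<\omega_2$, any two of which have countable intersection. Such sets exist in {\sf ZFC} (see Section II.1 of \cite{Kunen}). A condition of ${\mathbb Q}$ is a triple $s=(n_s,\sigma_s,R_s)$ such that
\begin{itemize}
  \item{$n_s<\omega$, and $\sigma_s$ is a one-to-one function from a nonempty finite set $d_s\subseteq\omega_1$ into $2^{n_s}$;}
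  \item{$R_s$ is a finite set of pairs $(\alpha,\delta)$ with $\delta<\omega_2$ and $\alpha\in d_s\cap E_\delta$;}
  \item{if $(\alpha,\delta),(\beta,\delta)\in R_s$ and $\alpha\ne\beta$, then $\Delta(\sigma_s(\alpha),\sigma_s(\beta))\in L_\delta$.}
\end{itemize}
A condition $s'$ extends $s$ if $d_s\subseteq d_{s'}$, $R_s\subseteq R_{s'}$, and $\sigma_s(\alpha)\subseteq\sigma_{s'}(\alpha)$ for all $\alpha\in d_s$.

{\flushleft\underline{Dense sets.}} Appending zeros shows that for each $k$ the conditions with $n_s\ge k$ are dense. Next, for $\delta<\omega_2$ and $\gamma<\omega_1$, the conditions $s$ such that $(\alpha,\delta)\in R_s$ for some $\alpha>\gamma$ are dense. To see this let $s$ be given. Choose $\alpha\in E_\delta\setminus d_s$ above $\gamma$, and $l\in L_\delta$ with $l\ge n_s$. Choose $\beta\in d_s$, taking $(\beta,\delta)\in R_s$ if that is possible. Extend all the sequences of $s$ by zeros to length $l+1$. Assign to $\alpha$ the extended sequence of $\beta$ with its last digit changed to $1$, and add $(\alpha,\delta)$ to $R_s$. The sequence of $\alpha$ splits from that of $\beta$ at $l$, and splits from each of the others where that of $\beta$ does. So the result is a condition.

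{\flushleft\underline{The countable chain condition.}} Let uncountably many conditions be given. Passing to an uncountable subfamily, we may assume that the sets $d_s$ form a $\Delta$-system with root $d$, and that the sets $\{\delta:(\exists\alpha)((\alpha,\delta)\in R_s)\}$ form a $\Delta$-system with root $v$. We may also assume that the following do not depend on $s$: the number $n=n_s$, the range of $\sigma_s$, the restriction $\sigma_s\rest d$, and the set
\[
  \{(\sigma_s(\alpha),\delta):(\alpha,\delta)\in R_s\mbox{ and }\delta\in v\}.
\]
Discarding countably many conditions, we may further assume that $d_s\setminus d$ is disjoint from the countable set $\bigcup\{E_\delta\cap E_{\delta'}:\delta,\delta'\in v,\ \delta\ne\delta'\}$.

Let $s$ and $s'$ be two of the remaining conditions. For $\alpha\in d_s$ let $\alpha'$ be the element of $d_{s'}$ with $\sigma_{s'}(\alpha')=\sigma_s(\alpha)$. Then $\alpha'=\alpha$ exactly when $\alpha\in d$. For $\alpha\in d_s\setminus d$ there is at most one $\delta\in v$ with $(\alpha,\delta)\in R_s$. Choose $l_\alpha\ge n$, taking $l_\alpha\in L_\delta$ if there is such a $\delta$. Extend all the sequences of $s$ and $s'$ to a common length greater than $n$ and every $l_\alpha$. Use zeros throughout, except that for $\alpha\in d_s\setminus d$ the sequence of $\alpha'$ gets a $1$ at place $l_\alpha$. This defines a one-to-one function $\sigma$ on $d_s\cup d_{s'}$.

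We check that $\sigma$ and $R_s\cup R_{s'}$ form a condition. Only a pair $(\alpha,\delta)\in R_s$ and a pair $(\beta',\delta)\in R_{s'}$ with $\alpha\ne\beta'$ need attention, where $\beta\in d_s$. Here $\delta\in v$, and so $(\beta,\delta)\in R_s$. If $\beta\ne\alpha$, then $\Delta(\sigma(\alpha),\sigma(\beta'))=\Delta(\sigma_s(\alpha),\sigma_s(\beta))\in L_\delta$. If $\beta=\alpha$, then $\alpha\notin d$ and $\Delta(\sigma(\alpha),\sigma(\beta'))=l_\alpha\in L_\delta$. Thus $s$ and $s'$ are compatible.

{\flushleft\underline{Conclusion.}} Let $G$ be a filter meeting the $\aleph_2$ dense sets listed above. For $\alpha\in\bigcup_{s\in G}d_s$ let $p_\alpha\in 2^\omega$ be the union of the sequences assigned to $\alpha$ by members of $G$. The $p_\alpha$ are distinct. Let $P$ be the set of all of them, and let $A_\delta=\{p_\alpha:(\exists s\in G)((\alpha,\delta)\in R_s)\}$. Each $A_\delta$ is uncountable, and $\Delta(A_\delta)\subseteq L_\delta$. So {\sf SB} holds by Lemma \ref{counting}. Such a filter exists in the extension by ${\mathbb Q}$, which preserves cardinals. It also exists under ${\sf MA}(\aleph_2)$, which implies $2^{\aleph_0}>\aleph_2$. $\Box$

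\subsection{Consistency of $\MLw+\MLp$ with a large continuum.}

\begin{theorem}\label{cohen} Assume {\sf CH}, and let $\kappa$ be an uncountable cardinal which carries a cofinal Kurepa family. Then $\Fn(\kappa,2)$ forces that $\ell_\infty$ is locally approximable. Consequently it forces that $C_p(\beta\omega)$ and $\ell_\infty$ with its weak topology have the Collins-Roscoe property and are hereditarily meta-Lindel\"of.
\end{theorem}
{\flushleft{\bf Proof:}} We work in ${\mathbf V}[r]$ with the notation of Section 3. Fix algebras $A_\xi$ and $C(J,\xi)$ as in Lemma \ref{chain}. For each finite $F\subseteq\theta$ fix a set $J_F\in\kur$ which includes $S_F$.

For $x\in\ell_\infty$ let $D(x)$ be the countable family of all sets $\{k:x(k)>q\}$ with $q$ rational. Then $\osc_{D(x)}(x)=0$. Choose $S(x)\in\kur$ and $i(x)<\omega_1$ such that
\[
  D(x)\subseteq B_{S(x)}\cap A_{i(x)}.
\]
Let $H(x)$ be the set of all step functions over the algebras $C(J_F,\xi)$, where $F$ is a finite subset of $\crit(S(x))$ and $\xi\le i(x)$. By (\ref{critcountable}), $H(x)$ is countable.

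Now let $y\in\ell_\infty$ and $\epsilon>0$ be given. By Lemma \ref{support} there is a finite $F\subseteq I(y)$ with $\osc_{B_{J_F}}(y)<\epsilon/2$. For each $\alpha\in F$ choose $u_\alpha,v_\alpha\in\beta\omega$ such that $u_\alpha\cap N_\alpha=v_\alpha\cap N_\alpha$ and $y(u_\alpha)\ne y(v_\alpha)$. Put
\[
  V_1=\{x:x(u_\alpha)\ne x(v_\alpha)\mbox{ for all }\alpha\in F\}.
\]
This is a pointwise neighborhood of $y$. If $\alpha\in F$ is not critical for $S(x)$, then $D(x)\subseteq N_\alpha$, and so $x(u_\alpha)=x(v_\alpha)$. Hence $F\subseteq\crit(S(x))$ for all $x\in V_1$.

The next step is the one used for spaces of weight $\aleph_1$. Let $\xi\le i(y)$ be least such that $\osc_{A_\xi}(y)<\epsilon/2$. If $\xi=0$, put $V_2=\ell_\infty$. Otherwise let $A=\bigcup_{\eta<\xi}A_\eta$. By Lemma \ref{osc}(1) and the minimality of $\xi$ we have $\osc_A(y)\ge\epsilon/2$. Choose $u,v\in\beta\omega$ such that $u\cap A=v\cap A$ and $y(u)\ne y(v)$, and put $V_2=\{x:x(u)\ne x(v)\}$. If $i(x)<\xi$, then $D(x)\subseteq A$, and so $x\notin V_2$. In both cases, therefore, $V_2$ is a pointwise neighborhood of $y$ and $\xi\le i(x)$ for all $x\in V_2$.

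Since $C(J_F,\xi)$ interpolates between $A_\xi$ and $B_{J_F}$, Lemma \ref{osc}(3) gives
\[
  \osc_{C(J_F,\xi)}(y)<\epsilon.
\]
By Lemma \ref{osc}(2) there is a step function $h$ over $C(J_F,\xi)$ with $\Vert y-h\Vert<\epsilon$. This $h$ belongs to $H(x)$ for every $x\in V_1\cap V_2$. Thus $\ell_\infty$ is locally approximable. The remaining assertions follow from Lemmas \ref{approx} and \ref{crml}. $\Box$

By Theorem \ref{kurepa}, when $\kappa<\aleph_\omega$ the only hypothesis needed in Theorem \ref{cohen} is {\sf CH} in the ground model.

\subsection{Independence.}

\begin{corollary}\label{independence} Assume ${\mathbf V}={\mathbf L}$, and let $\kappa\ge\aleph_2$ be a cardinal of uncountable cofinality. There is a ccc extension in which $2^{\aleph_0}=\kappa$ and both $\MLw$ and $\MLp$ hold. There is another in which $2^{\aleph_0}=\kappa$ and both fail. In particular, each of the two statements is independent of ${\sf ZFC}$, and of ${\sf ZFC}+\neg{\sf CH}$.
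\end{corollary}
{\flushleft{\bf Proof:}} After forcing with $\Fn(\kappa,2)$ we have $2^{\aleph_0}=\kappa$, and both statements hold by Theorems \ref{kurepa} and \ref{cohen}. Now force further with the ${\mathbb Q}$ of Theorem \ref{ma}. Since ${\mathbb Q}$ is ccc and has cardinality $\aleph_2\le\kappa$, the continuum is unchanged. By Theorem \ref{sb} both statements fail in this second extension. $\Box$

\begin{corollary}\label{duals} It is independent of ${\sf ZFC}+\neg{\sf CH}$ whether the dual of every separable Banach space is meta-Lindel\"of in its weak topology. Under {\sf OCA} or ${\sf MA}(\aleph_2)$, no Banach space containing an isomorphic copy of $\ell_\infty$ is meta-Lindel\"of in its weak topology.
\end{corollary}
{\flushleft{\bf Proof:}} The meta-Lindel\"of property passes to closed subsets, and a closed linear subspace of a Banach space is weakly closed. The dual of a separable Banach space embeds isometrically in $\ell_\infty$, and $\ell_\infty$ is itself such a dual. So the first statement is equivalent to $\MLw$. Now apply Corollary \ref{independence} and Theorems \ref{oca} and \ref{ma}. $\Box$

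\section{Questions}

The proof of Theorem \ref{ma} meets $\aleph_2$ dense sets, and we do not know if $\aleph_1$ would suffice.

\begin{problem} Does ${\sf MA}(\aleph_1)$ imply that $\MLw$ fails? Does $\mathfrak{b}>\aleph_1$?
\end{problem}

Chang's Conjecture $(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$ rules out a cofinal Kurepa family on $\aleph_\omega$. It is also known to obstruct the weak Freese-Nation property of $\mathcal{P}(\omega)$ in certain Cohen extensions \cite{FGSS}.

\begin{problem} Does $\MLw$ hold whenever $\aleph_\omega$ Cohen reals are added to a model of {\sf GCH}?
\end{problem}

In each model considered here the two statements have the same truth value, and when they hold they hold hereditarily.

\begin{problem} Are $\MLw$ and $\MLp$ equivalent? Does $\MLw$ imply that $\ell_\infty$ has the Collins-Roscoe property in its weak topology?
\end{problem}

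\end{document}
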